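\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Str}{\operatorname{Str}}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\begin{document}

\begin{center}
{\Large\bf The BPH Theorem to All Orders in the Lattice Spacing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The BPH theorem gives the limit of a subtracted Feynman integral as
the cutoff is removed. For a lattice cutoff we obtain the complete expansion
about this limit. We prove that every $L$-loop lattice integral has an expansion
in integer powers of the spacing $a$, multiplied by polynomials of degree at
most $L$ in $\ln a$. The expansion converges if the Feynman rules are analytic
and the lines are massive. We deduce, to all orders of perturbation theory, that
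lattice artefacts are described by a local continuum action, and that
counterterms of finite range remove them through any given power of $a$, as
Symanzik conjectured. Massless lines and staggered fermions are allowed. Gauge
invariance of the counterterms is not addressed.
\end{abstract}

\section{Introduction}

Bogoliubov, Parasiuk and Hepp \cite{bp,hepp} proved that local subtractions
remove the ultraviolet divergences of perturbation theory, and Zimmermann
\cite{zimmermann} gave their theorem its momentum space form. Reisz
\cite{reisz,reiszmassless} carried it over to the lattice, for massive and
massless fields. Kennedy \cite{kennedy} found a short proof which applies to
massive lattice theories, and there are also lattice proofs based on flow
equations \cite{prr,borji}. For staggered fermions Giedt \cite{giedt}
established a power counting theorem. All these results concern the existence of
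the limit $a\to0$. In $\phi^4_4$ theory Borji and Kopper \cite{borji} also bound
the distance from the limit by $a|\ln a|^\nu$, with $\nu$ unspecified.

Continuum extrapolations rely on much more than this. Following Symanzik
\cite{symanzik} one assumes that an $L$-loop lattice integral has an expansion
\begin{equation}
 I(\G)\sim\sum_{n\ge-\omega}\ \sum_{r=0}^{L}c_{nr}\,a^n\ln^r(a\mu),
 \label{eq:main}
\end{equation}
that the corrections to the continuum limit are generated by a local effective
action, and that they can be cancelled to any order by improving the lattice
action. Wieczerkowski \cite{wieczerkowski} and Keller \cite{keller} constructed
improved actions to all orders for continuum cutoffs. On the lattice there are
systematic expansions at one loop \cite{lw,becher}, and Adams and Lee
\cite{adams} proved a general theorem for the leading terms of logarithmically
divergent one-loop integrals. Weisz's review \cite[\S4.4]{weisz} reports that no
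complete all-order construction of an improved lattice action was known, even
for $\phi^4$, and singles out a proof of (\ref{eq:main}) as an ingredient that
would be needed. We know of no later proof.

Our argument draws on several sources. The decomposition of a graph into a single
loop of effective vertices, a henge, is due to Caswell and Kennedy \cite{ck}.
Kennedy \cite{kennedy} combined it with a small momentum cutoff to obtain an
induction on the number of loops. When that cutoff is made smooth his recursion
becomes the flow equation for irreducible vertices
\cite{wetterich,bonini,morris}, and the use of such equations to prove
renormalizability goes back to \cite{polchinski,kks}. The one-dimensional
integral of section~\ref{sec:scaling} is a simple case of the singular
asymptotics studied by Br\"uning and Seeley \cite{bs} and Melrose
\cite{melrose}. Convergence comes from a theorem on subanalytic integrals
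\cite{clr,cm}.

The new step is to replace the inductive \emph{bound} of these proofs by an exact
description of the regulated integral. In suitably scaled variables it is a
polynomial in one logarithm whose coefficients are smooth at $a=0$. From this we
prove all three of Symanzik's statements: the expansion in
section~\ref{sec:expansion}, and improvement and the effective action in
section~\ref{sec:counterterms}. The lattice BPH theorem is the lowest case of
the improvement theorem.

We work in Euclidean space at fixed order in the loop expansion, and claim no
uniformity in that order. Massless lines are treated at non-exceptional momenta.
For them our results hold for the infrared finite part, and hence for the
amplitude itself whenever its infrared limit exists. In
section~\ref{sec:infrared} we show that this limit does exist in renormalized
theories which have no masses and whose fields have positive dimension. We do
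not decide when it exists in theories with both massive and massless fields.

\section{Graphs and Integrals}

\subsection{Feynman Rules}

Consider finitely many commuting or anticommuting fields $\phi_i$ on $a\Z^D$,
each assigned a real dimension $d_i$. A vertex, an entry of a kinetic matrix, or
an amputated graph with legs $i_1,\dots,i_E$ has \emph{degree}
$D-d_{i_1}-\dots-d_{i_E}$. We assume that the degrees of vertices and kinetic
entries are integers. All masses and dimensionful couplings are fixed multiples
of powers of one mass $m$, so each term of the action has the form
\[
 V(p,m)=a^{-\deg V}\,\hat V(ap,am).
\]
A hat always denotes lattice units. We require $\hat V(k,M)$ to be
$2\pi$-periodic in the momenta and smooth for $M\ge0$. Throughout,
\emph{smooth} means infinitely differentiable up to and including the boundary
of the domain.\footnote{The rules need only be given, and satisfy our
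conditions, for $0\le M\le M_0$. To extend them replace $M$ by a smooth function
which equals $M$ near zero and lies in $(0,M_0]$ for $M>0$. This changes nothing
for small $a$.}

The fields are grouped into species, each with its own kinetic matrix $K(k,m)$.
Tree-level vertices have at least three legs. We impose two conditions.
\begin{itemize}
\item[(A)] Each kinetic entry and each tree-level vertex has a limit as $a\to0$.
 Equivalently, $\hat V$ vanishes at the origin to order at least $\deg V$.
\item[(B)] $\hat K(k,M)$ is invertible unless $M=0$ and $k\in2\pi\Z^D$, and
 $K^0(k,m)=\lim_{a\to0}K(k,m)$ is invertible unless $m=0$ and $k=0$.
\end{itemize}
A species is \emph{massive} if its propagator is $K(k,m)^{-1}$, and
\emph{massless} if it is $K(k,0)^{-1}$. Doublers are brought within (B) by
enlarging the unit cell, as shown in section~\ref{sec:qcd}.

The action may also contain vertices of order $\hbar^l$, $l\ge1$, with any
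positive number of legs. These need not satisfy (A), and may be polynomials of
degree at most $l$ in
\[
 \tau\equiv\ln(a\mu),
\]
where $\mu$ is a fixed renormalization scale.

A line $\ell$ carries field indices $i,j$ at its ends. It stands for one entry
of a propagator, and has degree $\deg\ell=d_i+d_j-D$. For a connected graph with
$L$ loops it follows that
\begin{equation}
 \deg\G=LD+\sum_v\deg v+\sum_\ell\deg\ell .
 \label{eq:degree}
\end{equation}
A \emph{bridge} is a line whose removal disconnects the graph, and a connected
graph without bridges is \emph{one particle irreducible} (1PI). The leading
power in (\ref{eq:main}) will be
\[
 \omega(\G)=\max_{\mathcal S}\sum_{\Theta\in\mathcal S}\deg\Theta\ \ge0,
\]
where $\mathcal S$ runs over all sets, including the empty one, of
vertex-disjoint 1PI subgraphs of $\G$ having at least one loop each.

\subsection{A Smooth Small Momentum Cutoff}

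For each species choose a smooth matrix $Q(k,m)$ which has the same exchange
symmetry as $K$, vanishes for $k^2+m^2\ge1$, and makes $K^0+Q$ invertible for all
$k$ and all $m\ge0$. By (B) one such choice is
\[
 Q(k,m)=K^0\bigl(k,m+\rho(k^2+m^2)\bigr)-K^0(k,m),
\]
where $\rho\ge0$ is smooth, $\rho(0)>0$, and $\rho(u)=0$ for $u\ge1$. Put
\[
 (Q_\lambda)_{ij}=\lambda^{D-d_i-d_j}Q_{ij}(k/\lambda,m/\lambda),\qquad
 \Delta_\lambda=(K+Q_\lambda)^{-1}.
\]
Here $Q_\lambda$ is extended periodically from the first Brillouin zone, and $m$
is replaced by zero for a massless species. It will be important that within
that zone $Q_\lambda$ does not depend on $a$.

In lattice units the cutoff is $t=a\lambda$. We claim that for some
$0<t_0<\pi$ each line has the form
\begin{equation}
 \hat\Delta_t(k,M)=t^{\deg\ell}F(t,k/t,M/t),\qquad
 F\text{ smooth on }[0,t_0]\times\R^D\times[0,\infty).
 \label{eq:line}
\end{equation}
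To see this, consider the matrix with entries
$t^{d_i+d_j-D}(\hat K+Q_t)_{ij}(tq,tu)$. By (A) and Taylor's theorem it is smooth
in $(t,q,u)$, and at $t=0$ it is the invertible matrix $(K^0+Q)(q,u)$. By
compactness it stays invertible on $q^2+u^2\le1$ for $t\le t_0$. For $t>0$ it is
invertible outside this set and its periodic images by (B). Its inverse has the
functions $F$ as entries, which proves (\ref{eq:line}).

Let $I_\lambda(\G)$ be the amputated Feynman integral with propagators
$\Delta_\lambda$. If all lines are massive it equals the ordinary integral
$I(\G)$ as soon as $\lambda\le m$. Otherwise we take the external momenta to be
\emph{non-exceptional}, meaning that no nonempty proper subset of them sums to
zero. We shall show that $I_\lambda(\G)$ then has an expansion as $\lambda\to0$
in powers of $\lambda$ and $\ln(\lambda/\mu)$. We define $I(\G)$ to be its
constant term, the \emph{finite part}. For a graph or a sum of graphs this is
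the limit $\lambda\to0$ whenever that limit exists.

\subsection{Henges}

Let $\G$ be 1PI. The momentum of any line $\ell$ may be chosen as a loop
momentum, so the product rule gives
\begin{equation}
 t\partial_t\hat I_t(\G)=\sum_{\ell\in\G}\int_{|k|\le t}\frac{d^Dk}{(2\pi)^D}\,
 t\partial_t\hat\Delta_{t,\ell}(k)\;\hat I_t(\G-\ell).
 \label{eq:henge}
\end{equation}
The graph $\G-\ell$ is connected, has one loop fewer than $\G$, and has two extra
legs carrying $\pm k$. Its 1PI components form the henge of $\ell$.
Equation~(\ref{eq:henge}) is the smooth counterpart of the decomposition in
\cite{kennedy} according to the line of smallest momentum. The explicit loop
momentum never reaches the edge of the Brillouin zone.

\section{Scaling Functions}
\label{sec:scaling}

Let $x$ range over $C=\R^n$ or $C=\R^n\times[0,\infty)$; it will stand for
momenta and a mass. For an integer $\nu$ let $\E^\nu_L$ be the space of functions
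on $(0,t_0]\times C$ of the form
\[
 f(t,x)=t^\nu\sum_{r=0}^L\ln^r t\;F_r(t,x/t),\qquad
 F_r\text{ smooth on }[0,t_0]\times C .
\]
The $F_r$ may also depend smoothly on further parameters, which are not rescaled
and which we leave implicit. The following properties are immediate.
\begin{itemize}
\item $\E^{\nu+1}_L\subset\E^\nu_L$ and
 $\E^\nu_L\,\E^{\nu'}_{L'}\subset\E^{\nu+\nu'}_{L+L'}$. The spaces are preserved
 by linear substitutions of the momenta.
\item A smooth function of $x$ alone lies in $\E^0_0$. If it vanishes to order
 $\nu$ at $x=0$ it lies in $\E^\nu_0$.
\item Integration of one momentum over $|k|\le t$ maps $\E^\nu_L$ into
 $\E^{\nu+D}_L$, as the substitution $k=tq$ shows.
\end{itemize}
One more property is needed, and it is the source of every logarithm.

\begin{claim}{Integration lemma}
Let $f$ be smooth on $(0,t_0]\times C$. If $t\partial_tf\in\E^\nu_{L-1}$ with
$\nu\le0$, then $f\in\E^\nu_L$.
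\end{claim}

Let $F_r$ be the coefficients of $t\partial_tf$. Integrating down from $t_0$ and
then replacing $x$ by $tx$ gives
\[
 t^{-\nu}f(t,tx)=t^{-\nu}f(t_0,tx)-\sum_{r<L}\int_t^{t_0}\frac{ds}s\,\ln^rs\;
 (t/s)^{-\nu}F_r\bigl(s,(t/s)x\bigr).
\]
The first term is smooth, and so is $\Phi(s,u)=u^{-\nu}F_r(s,ux)$ on
$[0,t_0]\times[0,1]$. Regarding $x$ as one more parameter, we need only show
that for every smooth $\Phi$
\begin{equation}
 J[\Phi](t)\equiv\int_t^{t_0}\frac{ds}s\,\ln^rs\;\Phi(s,t/s)
 =\sum_{j=0}^{r+1}\ln^jt\;H_j(t)
 \label{eq:J}
\end{equation}
with smooth $H_j$.

Suppose first that $\Phi=\alpha(s)$, and write $\alpha(s)=\alpha(0)+s\gamma(s)$.
Then
\[
 J[\alpha]=\text{const}-\frac{\alpha(0)}{r+1}\ln^{r+1}t
 -t\int_0^1dv\,(\ln t+\ln v)^r\,\gamma(tv),
\]
which has the form (\ref{eq:J}). If $\Phi=\beta(u)$ then
$J[\beta]=\int_{t/t_0}^1(\ln t-\ln u)^r\beta(u)\,du/u$, and the same computation
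applies after expanding the power.

In general $\Phi(s,u)-\Phi(s,0)-\Phi(0,u)+\Phi(0,0)$ is $su$ times a smooth
function. Iterating this observation gives, for every $N$,
\[
 \Phi(s,u)=\sum_{n<N}(su)^n\bigl[\alpha_n(s)+\beta_n(u)\bigr]+(su)^N\Phi_N(s,u)
\]
with smooth $\alpha_n$, $\beta_n$ and $\Phi_N$. On the path of integration
$su=t$, so
\[
 J[\Phi]=\sum_{n<N}t^n\sum_{j=0}^{r+1}\ln^jt\;H_{jn}(t)+t^NJ[\Phi_N],
\]
where the $H_{jn}$ are smooth and independent of $N$. From
\[
 t\partial_tJ[\Phi_N]=J[u\partial_u\Phi_N]-\ln^rt\;\Phi_N(t,1)
\]
we see that $J[\Phi_N]$ remains $O(|\ln t|^{r+1})$, locally uniformly, under
repeated application of $t\partial_t$ and of parameter derivatives. Hence
$t^NJ[\Phi_N]$ is $C^{N-1}$ up to $t=0$.

By Borel's lemma there are smooth $H_j$ such that $H_j-\sum_{n<N}t^nH_{jn}$ is
$t^N$ times a smooth function for every $N$. Then $J[\Phi]-\sum_j\ln^jt\,H_j$ is
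$C^{N-1}$ for every $N$. It is therefore smooth, and may be absorbed into $H_0$.
This proves (\ref{eq:J}) and the lemma.

\section{Proof of the Expansion Theorem}
\label{sec:expansion}

\begin{claim}{Expansion theorem}
Let $\G$ be a connected $L$-loop graph whose rules satisfy (A) and (B). Let
$m>0$, and if $\G$ has massless lines let $p$ be non-exceptional. Then in a
neighbourhood of $(p,m)$ and for small $a$
\begin{equation}
 I(\G)=a^{-\omega(\G)}\sum_{r=0}^L\tau^rF_r(a,p,m),
 \label{eq:theorem}
\end{equation}
with $F_r$ smooth up to $a=0$. In particular (\ref{eq:main}) holds, and may be
differentiated term by term. If the rules are real analytic and all lines are
massive, the series (\ref{eq:main}) converges to $I(\G)$ for sufficiently small
$a$.
\end{claim}

\subsection{Regulated diagrams with $L$ loops}

We shall use the induction in three different settings, so we state it in a form
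which covers them all.

\begin{claim}{Graph lemma}
Assign an integer degree to each vertex and line of a connected $L$-loop graph
$\G$, and define $\deg$ and $\omega$ from these by (\ref{eq:degree}). Suppose
that
\begin{itemize}
\item each vertex or line of degree $\nu$ lies in $\E^\nu_0$;
\item the vertices are independent of $t$, and so are the lines for $|k|>t$;
\item either the rules are periodic, loop momenta run over the torus, and
 $t_0<\pi$, or loop momenta run over $\R^D$ and the lines vanish outside a fixed
 ball.
\end{itemize}
Then the Feynman integral of $\G$ lies in $\E_L^{\deg\G-\omega(\G)}$.
\end{claim}

A connected graph is the product of its bridges and its 1PI components. Degrees
and loop numbers add, and the values of $\omega$ for the components sum to at
most $\omega(\G)$. This settles $L=0$, and reduces the inductive step to a 1PI
graph with $L\ge1$ loops.

The integral of such a graph is smooth for $t>0$, because a smooth function is
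being integrated over a compact set. In (\ref{eq:henge}) the induction
hypothesis applies to $\G-\ell$, and $t\partial_t$ preserves $\E_0^{\deg\ell}$.
Since
\[
 \deg\G=D+\deg\ell+\deg(\G-\ell),\qquad\omega(\G-\ell)\le\omega(\G),
\]
the right-hand side of (\ref{eq:henge}) lies in $\E_{L-1}^{\deg\G-\omega(\G)}$.
The choice $\mathcal S=\{\G\}$ shows that $\deg\G-\omega(\G)\le0$, so the
integration lemma completes the induction.

By (A) and (\ref{eq:line}) the graph lemma applies to our lattice graphs.
Restoring physical units we obtain
\begin{equation}
 I_\lambda(\G)=\lambda^{\deg\G}(a\lambda)^{-\omega(\G)}
 \sum_{r=0}^L\ln^r(a\lambda)\,F_r(a\lambda,p/\lambda,m/\lambda)
 \label{eq:regulated}
\end{equation}
for all $p$, all $m\ge0$, and $0<a\lambda\le t_0$. If all lines are massive we
fix $\lambda<m$, and (\ref{eq:theorem}) follows.

A vertex which violates (A) may be assigned degree zero in the graph lemma.
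Everything in this section therefore holds for graphs with such vertices too,
with some other integer in place of $\omega(\G)$.

\subsection{Diagrams with massless lines}
\label{sec:massless}

We apply the graph lemma a second time, now with $a$ as a parameter. Let $\G$
have $n$ lines, and restrict $(p,m)$ to a small bounded neighbourhood of the
given point. Choose $\lambda_0<m$ so that every nonempty proper partial sum of
the external momenta has norm greater than $n\lambda_0$. For
$\lambda\le\lambda_0$ split each line into a hard and a soft part,
\[
 \Delta_\lambda=\Delta_{\lambda_0}+(\Delta_\lambda-\Delta_{\lambda_0}).
\]
The soft part vanishes for massive lines, and for massless ones it is supported
in $|k|\le\lambda_0$ within the first zone.

Expand $I_\lambda(\G)$ as a sum over the set of soft lines, and in each term
shrink every connected component $\Theta$ of the hard subgraph to a vertex. For
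small $a$ the momenta entering such a vertex are too small to add up to a
nonzero reciprocal lattice vector. Momentum is thus conserved exactly, and we
may regard the soft lines as compactly supported functions on $\R^D$. By the
choice of $\lambda_0$ the term vanishes unless all external legs are attached to
the same $\Theta$. What remains is a vacuum graph of soft lines, in which $p$
appears only as a parameter of one vertex.

By (\ref{eq:regulated}) each vertex $I_{\lambda_0}(\Theta)$ is
$a^{-\omega(\Theta)}$ times a polynomial in $\tau$. Its degree is at most the
loop number of $\Theta$, and its coefficients are smooth in $a$, $m$ and all
momenta. Expand in these coefficients. By (\ref{eq:line}) each soft line equals
\[
 \lambda^{\deg\ell}F(a\lambda,k/\lambda,0)
 -\lambda_0^{\deg\ell}F(a\lambda_0,k/\lambda_0,0)
\]
times a fixed smooth function which is one for $|k|\le\lambda_0$ and zero for
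$|k|\ge2\lambda_0$. Take $\lambda$ as the variable $t$, and $(a,p,m)$ as
parameters. Then the vertices lie in $\E^0_0$ and the lines in
$\E_0^{\min(\deg\ell,0)}$, so the graph lemma applies. The hard and soft loop
numbers add up to $L$, and $\sum_\Theta\omega(\Theta)\le\omega(\G)$. Hence for
some integer $\sigma\ge0$
\begin{equation}
 I_\lambda(\G)=a^{-\omega(\G)}\lambda^{-\sigma}\sum_{r+s\le L}
 \tau^r\ln^s(\lambda/\mu)\,F_{rs}(a,\lambda,p,m),
 \label{eq:joint}
\end{equation}
with $F_{rs}$ jointly smooth up to $a=\lambda=0$.

The finite part therefore exists, and has the form (\ref{eq:theorem}) with
$F_r=\partial_\lambda^\sigma F_{r0}/\sigma!$ evaluated at $\lambda=0$. Because
mixed partial derivatives commute, \emph{taking the finite part commutes with
the expansion in $a$}. Moreover, if a sum of graphs has a limit as $\lambda\to0$
for every small $a$, then its singular terms in $\lambda$ vanish identically in
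$a$. Each coefficient of its expansion in $a$ then has a limit as well.

\subsection{Convergence}

We use two published facts about globally subanalytic functions. This class
contains every quotient of two functions which are real analytic in a
neighbourhood of a compact box, extended by zero where undefined.
\begin{itemize}
\item If $g(a,k)$ is globally subanalytic and is integrable in $k$ for every
 $a\in(0,a_0)$, then $\int g(a,k)\,dk$ is a finite sum of finite products of
 globally subanalytic functions of $a$ and logarithms of positive such functions
 \cite{clr,cm}.
\item Near $a=0^+$ a globally subanalytic function of one variable is a
 convergent Laurent series in $a^{1/q}$, for some integer $q\ge1$, with finitely
 many negative powers \cite{vdd}.
\end{itemize}
Fix $p$ and $m$. For analytic rules the real and imaginary parts of the
unregulated integrand, in lattice units, are quotients of the stated kind on
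$[0,a_0]\times[-\pi,\pi]^{DL}$. With massive lines they are integrable for each
$a>0$. So for small $a$
\[
 I(\G)=\sum_r\tau^rh_r(a^{1/q}),
\]
a finite sum in which each $h_r$ is meromorphic at the origin. This alone does
not restrict $q$, the order of the poles, or the number of logarithms. But it is
an asymptotic expansion in the functions $a^{n/q}\tau^r$, and such expansions are
unique. It thus coincides with (\ref{eq:main}), which completes the proof of the
expansion theorem.

The same argument applies to massless graphs whenever $I(\G)$ equals the
unregulated integral and that integral converges absolutely.

\section{Equivalence to Local Counterterms}
\label{sec:counterterms}

\subsection{Locality}
\label{sec:locality}

Let $\Gamma_\lambda=S+O(\hbar)$ generate the 1PI graphs with propagators
$\Delta_\lambda$, where the action $S$ includes the kinetic term without
$Q_\lambda$. Write $\Gamma^{(L)}_\lambda(x)$, $x=(p,m)$, for the coefficient of
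$\hbar^L$ in a vertex function with a given nonempty set of legs, and let $d$ be
its degree. This is a finite sum of graphs, so by (\ref{eq:regulated})
\begin{equation}
 \Gamma^{(L)}_\lambda=\lambda^d(a\lambda)^{-\omega}\sum_{r+s\le L}
 \ln^r(a\lambda)\,\tau^sF_{rs}(a\lambda,x/\lambda)
 \ \sim\ \sum_{n\ge-\omega}\sum_{r=0}^La^n\tau^r\,c_{nr}(\lambda,x)
 \label{eq:gamma}
\end{equation}
for some integer $\omega$. Call a finite sum
$\lambda^e\sum_s\ln^s(\lambda/\mu)f_s(x/\lambda)$ with smooth $f_s$ a
\emph{scaling function of degree $e$}. Taylor expansion in $a\lambda$ shows that
$c_{nr}$ is a scaling function of degree $d+n$, defined for all $\lambda>0$.

\begin{claim}{Locality lemma}
A scaling function $c$ of integer degree $e$ which is independent of $\lambda$
is a homogeneous polynomial of degree $e$ in $x$. It vanishes if $e<0$.
\end{claim}

For $|\alpha|>e$ the derivative $\partial_x^\alpha c$ tends to zero as
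$\lambda\to\infty$, so it vanishes. Thus $c$ is a polynomial of degree at most
$e$. For $|\alpha|<e$ the value of $\partial_x^\alpha c$ at $x=0$ tends to zero
as $\lambda\to0$, so it vanishes too. This proves the lemma.

The dependence on $\lambda$ is found by summing (\ref{eq:henge}) over graphs with
their symmetry factors. The result is the standard flow equation
\cite{wetterich,bonini,morris},
\begin{equation}
 \partial_\lambda\Gamma_\lambda=\frac\hbar2\Str\Bigl[\partial_\lambda Q_\lambda\,
 \bigl(\Gamma_\lambda''+Q_\lambda\bigr)^{-1}\Bigr],
 \label{eq:flow}
\end{equation}
an identity of formal series in $\hbar$ and the fields, up to field-independent
terms. Here $\Gamma''_\lambda$ is the second field derivative and $\Str$ is the
graded trace.

Expand the inverse about $K+Q_\lambda$. Then $\partial_\lambda\Gamma^{(L)}_\lambda$
becomes a finite sum of one-loop integrals over $|k|\le\lambda$. Each has one
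insertion of $\partial_\lambda Q_\lambda$, lines $\Delta_\lambda$, and effective
vertices $\Gamma^{(l)}_\lambda$ whose orders add up to $L-1$. All the momenta lie
in a bounded set independent of $a$, so the expansions (\ref{eq:gamma}) may be
substituted and integrated term by term. \emph{The formal series in $a$ thus
satisfies (\ref{eq:flow}), an equation in which the lattice does not appear.}

One consequence will be needed twice. Suppose that all the vertex functions, with
the cutoff $\lambda$ removed, have limits as $a\to0$ for $m>0$ and
non-exceptional $p$. We then say that the action is \emph{renormalized}, and we
claim that
\begin{equation}
 c_{nr}(\lambda,x)=0\quad\text{for all }\lambda>0,
 \qquad\text{if }n<0\text{ or }n=0<r.
 \label{eq:finite}
\end{equation}
At tree level this is (A). If it holds below order $L$, then by (\ref{eq:flow})
these coefficients at order $L$ are independent of $\lambda$, and so are
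polynomials. They equal their own finite parts, which vanish on an open set by
assumption and section~\ref{sec:massless}. This proves (\ref{eq:finite}).

\subsection{Improved Actions}

\begin{claim}{Improvement theorem}
Let a tree-level action satisfy (A) and (B), and let $N\ge0$. One can add to it
terms of finite range, polynomial in $m$ and at order $\hbar^L$ of degree at most
$L$ in $\tau$, so that every vertex function satisfies
\begin{equation}
 \Gamma^{(L)}\sim\Gamma^{(L)}_{\rm cont}+\sum_{n>N}\sum_{r=0}^La^n\tau^rc_{nr}
 \label{eq:improved}
\end{equation}
for every $L$. In particular the error is $O(a^{N+1}|\ln a|^L)$. The limit
$\Gamma_{\rm cont}$ depends only on the classical continuum action and the
renormalization conditions. If all $d_i>0$, one finite list of monomials suffices
for all $L$.
\end{claim}

It is enough to prove (\ref{eq:improved}) for $\lambda>0$, since the cutoff can
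then be removed by section~\ref{sec:expansion}.

The counterterms are built as follows. Let $P(p,m)$ be a homogeneous polynomial
of degree $d+n$ with the exchange symmetry of a vertex of degree $d$. Its
\emph{transcription} is the vertex $a^{-d}P(\sin ap,am)$, with the sine taken
componentwise, symmetrized over the legs with the appropriate signs. This has
finite range, and its expansion is $a^nP$ plus polynomials multiplied by higher
powers of $a$. Working upwards in $n$, we can therefore cancel any polynomial
terms $a^n\tau^rP$ with $n\le N$.

\paragraph{Tree level.} For $N=0$ nothing is needed. For $N>0$ we cancel the terms
$1\le n\le N$ of the vertices by transcription, which preserves (A). The kinetic
matrices need more care, since (B) must be preserved throughout the zone.

Write $x=(k,M)$ and $e_{ij}=D-d_i-d_j$, and set
$\|X\|_x=\max_{ij}|X_{ij}|/|x|^{e_{ij}}$. By homogeneity and compactness there is
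a $\kappa>0$ such that $K^0(x)+X$ is invertible whenever $x\ne0$ and
$\|X\|_x<\kappa$. By (A) there is an $\epsilon<\min(1,M_0)$ such that
$\|\hat K-K^0\|_x<\kappa/2$ for $0<|x|\le\epsilon$. Let $0\le\psi\le1$ be smooth,
even in $k$, equal to one near the origin, and supported in $|x|<\epsilon$. Then
\[
 K'=\hat K+\psi\,(K^0-\hat K)
\]
is invertible away from the origin and equals $K^0$ near it.

Put $n_0=N+\max e_{ij}$. Approximate $K'-\hat K$ in the $C^{n_0}$ norm, on the
torus times $[0,M_0]$, by a matrix $B$ of polynomials in the $e^{\pm ik_\mu}$ and
$M$. By adding a small polynomial in the $\sin k_\mu$ and $M$ we can make all
derivatives through order $n_0$ agree at the origin, and by averaging we can give
$B$ the exchange symmetry of $K$. For any prescribed $\delta>0$ we may thus
arrange that
\[
 |\hat K+B-K'|\le\delta\,|x|^{n_0},\qquad\hat K+B-K^0=O(|x|^{n_0+1}).
\]
For small $\delta$ the first estimate makes $\hat K+B$ invertible on
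$0<|x|\le\epsilon$ by the choice of $\kappa$, and on $|x|\ge\epsilon$ by
compactness. The second says that in physical units the new kinetic matrix is
$K^0+O(a^{N+1})$.

\paragraph{Order $L$.} Suppose that (\ref{eq:improved}) holds below order $L$ for
all vertex functions and all $\lambda>0$. Every line and effective vertex in
(\ref{eq:flow}) then equals its continuum value up to terms with $n>N$. So the
same is true of $\partial_\lambda\Gamma^{(L)}_\lambda$, that is,
\[
 \partial_\lambda c_{nr}=0\qquad\text{for }n\le N,\quad(n,r)\ne(0,0).
\]
By the locality lemma these $c_{nr}$ are homogeneous polynomials of degree $d+n$.
A vertex of order $\hbar^L$ contributes at order $L$ only as a graph consisting
of that single vertex. Transcription therefore cancels all these terms, for all
$\lambda$ at once, and leaves lower orders untouched. This proves
(\ref{eq:improved}).

Next, $\partial_\lambda c_{00}$ is determined by the continuum vertex functions of
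lower order. By the locality lemma these determine $c_{00}$ up to a homogeneous
polynomial of degree $d$, which we are free to adjust at the step $n=0$. It is
fixed, for example, by prescribing the derivatives of order $d$ of $c_{00}$ at
$x=0$ and $\lambda=\mu$, for a given $Q$. By induction $\Gamma_{\rm cont}$ is then
independent of the discretization. Finally, a counterterm is needed only if
$d+N\ge0$, and its polynomial has degree at most $d+N$. If all $d_i>0$ this leaves
finitely many monomials, and the theorem is proved.

\subsection{The Effective Action}

We define a continuum theory by means of a momentum cutoff $\Lambda$. Its
propagators are $\theta(k^2/\Lambda^2)(K^0+Q_\lambda)^{-1}$, where $\theta$ is
smooth, compactly supported, and equal to one near zero. All other terms of its
action are treated as vertices, and $a$ and $\tau$ as formal variables.

\begin{claim}{Effective action theorem}
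For any renormalized lattice action there is a continuum action
\[
 S_{\rm eff}=\sum_{L\ge0}\hbar^L\sum_{n\ge0}\sum_{r=0}^La^n\tau^r\,
 S^{(L)}_{nr}(\Lambda)
\]
whose vertex functions converge as $\Lambda\to\infty$, coefficient by coefficient
in $\hbar$, $a$ and $\tau$, to the expansion (\ref{eq:gamma}) of the lattice
vertex functions. Each $S^{(L)}_{nr}$ is independent of $\lambda$, and is the
integral of a sum of monomials in $m$, the fields and their derivatives, of
dimension at most $D+n$.
\end{claim}

By section~\ref{sec:expansion} the equality of coefficients persists when
$\lambda$ is removed afterwards.

At tree level take the Taylor series in $a$ of the lattice action. Suppose
$S_{\rm eff}$ has been constructed below order $L$. Let $b_{nr}(\Lambda)$ be the
coefficient of $\hbar^La^n\tau^r$ in one of its vertex functions, of degree $d$.
This is a finite sum of graphs, because each tree-level two-leg insertion carries
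at least one power of $a$. It has mass dimension $d+n$. Apply the graph lemma in
units where $\Lambda=1$, assigning degree zero to the vertices. As in
(\ref{eq:gamma}) we find
\[
 b_{nr}(\Lambda)-c_{nr}\sim\sum_{j\ge-j_0}\ \sum_{s=0}^{s_0}
 \Lambda^{-j}\ln^s(\Lambda/\mu)\,g_{js},
\]
where $g_{js}$ is a scaling function of degree $d+n+j$.

At fixed $\lambda$ and $p$, and for large $\Lambda$, the factor $\theta$ equals
one on every line of the explicit loop in the flow equation. So the continuum
theory also satisfies (\ref{eq:flow}). By (\ref{eq:finite}) the lattice series
has no negative powers of $a$. The induction hypothesis, together with the
expansions just described, makes the lower-order continuum coefficients converge
to the lattice ones uniformly on bounded sets of momenta. Consequently
$\partial_\lambda(b_{nr}-c_{nr})\to0$ as $\Lambda\to\infty$.

It follows that the $g_{js}$ with $j\le0$ are independent of $\lambda$. By the
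locality lemma they are homogeneous polynomials of degree $d+n+j\le d+n$. We take
\[
 -\sum_{j\le0}\sum_s\Lambda^{-j}\ln^s(\Lambda/\mu)\,g_{js}
\]
as the corresponding vertex of $S^{(L)}_{nr}$. Its monomials have dimension at
most $(D-d)+(d+n)=D+n$, and with it $b_{nr}\to c_{nr}$. This completes the
induction.

\section{Infrared Power Counting}
\label{sec:infrared}

In a theory without masses the finite part is a true limit. Estimates of the
following kind are known for continuum cutoffs \cite{bonini,kk}.

\begin{claim}{Infrared theorem}
Suppose that a renormalized action does not involve $m$, so that all species are
massless, and that $\eta=\min_id_i>0$. Then at non-exceptional momenta and for
small $a$, every vertex function with at least two legs has a limit as
$\lambda\to0$.
\end{claim}

This covers the improved actions of such a theory, since their construction never
introduces $m$.

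Fix $a$ so small that no nonempty proper partial sum of the given momenta is a
reciprocal lattice vector. Write $\lesssim$ for a bound as $\lambda\to0$ up to a
constant and a power of $|\ln\lambda|$, and call a momentum \emph{soft} if it is
$O(\lambda)$. By (\ref{eq:finite}) the Taylor coefficients of the $F_{rs}$ which
would give negative powers of $a$ vanish, so we may take $\omega=0$ in
(\ref{eq:gamma}). A vertex function of degree $d$ with only soft legs is thus
$\lesssim\lambda^d$. By (\ref{eq:line}) a soft line is
$\lesssim\lambda^{\deg\ell}$, and so is its derivative $\lambda\partial_\lambda$.

Now consider a vertex function with at least two \emph{hard} legs, whose momenta
lie within $O(\lambda)$ of a non-exceptional configuration, and a set $\Sigma$ of
soft legs of total dimension $d(\Sigma)$. We show by induction on $L$ that
\begin{equation}
 |\Gamma^{(L)}_\lambda|\lesssim
 \begin{cases}1,&\Sigma=\emptyset,\\
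 \lambda^{\eta-d(\Sigma)},&\Sigma\ne\emptyset.\end{cases}
 \label{eq:ir}
\end{equation}
This is clear for $L=0$, because the vertices are bounded.

In a term of (\ref{eq:flow}), list the effective vertices in order around the
loop, starting from the differentiated line. Consider the stretch from the first
to the last vertex carrying a hard external leg. Up to $O(\lambda)$, each line
inside this stretch carries a nonempty proper partial sum of the hard momenta,
and so is bounded. The hard momenta at each vertex of the stretch arise by
merging the original ones into at least two groups. They are again
non-exceptional, so (\ref{eq:ir}) applies to these vertices.

Outside the stretch there are $s\ge0$ vertices and $s+1$ lines, all soft. The
powers of $\lambda^D$ from these and from the loop volume cancel, since
$s-(s+1)+1=0$. Each end of a soft line supplies a factor $\lambda^{d_i}$, which
cancels the factor $\lambda^{-d_i}$ of the vertex it meets. The first vertex of
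the stretch has a soft leg, and so supplies an extra $\lambda^\eta$. Therefore
\[
 |\lambda\partial_\lambda\Gamma^{(L)}_\lambda|\lesssim\lambda^{\eta-d(\Sigma)} .
\]
Integrating at fixed momenta from $\lambda$ up to a fixed small value gives
(\ref{eq:ir}). For $\Sigma=\emptyset$ the integral converges at $\lambda=0$, which
proves the theorem.

\section{Some Applications}

\subsection{Scalar Field Theory}

For massive $\phi^4_4$ theory with the nearest neighbour action we have
$\hat K=\tilde k^2+M^2$, where $\tilde k^2=4\sum_\mu\sin^2(k_\mu/2)$. We may take
$Q=\rho(k^2+m^2)$. All our functions then extend smoothly to negative $m$, and
are even in $m$ and under $p\to-p$. Hypercubic symmetry reduces the counterterms
for $N=0$ to the usual mass, wave function and coupling terms. We transcribe
$p^2$ by the nearest neighbour Laplacian, so as to preserve this symmetry.

If only even powers of $a$ occur below order $L$, then (\ref{eq:flow}) and the
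locality lemma make each $c_{nr}$ with odd $n$ a homogeneous polynomial of odd
degree. As it is even in $x$, it vanishes. Hence
\[
 \Gamma^{(L)}=\Gamma^{(L)}_{\rm cont}
 +\sum_{n\ge1}\sum_{r=0}^Lc_{2n,r}\,a^{2n}\ln^r(a\mu),
\]
and the series converges for small $a$. The error is $O(a^2|\ln a|^L)$, to be
compared with $O(a|\ln a|^\nu)$ in \cite{borji}. The bound $r\le L$ of the
expansion theorem cannot be lowered, since an unsubtracted chain of $L$ bubbles
grows like $\ln^La$.

\subsection{Gauge Fields and Staggered Fermions}
\label{sec:qcd}

Consider four-dimensional lattice gauge theory with the plaquette action in a
covariant gauge. Attach each link variable to its initial site, so that the rules
are periodic. Assign dimension $1$ to gluons and ghosts and $3/2$ to quarks.
Gluons and ghosts are massless species, for which (B) is met by adding $M^2$ to
the kinetic matrix. Wilson quarks satisfy (B) as they stand. The only tree-level
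vertices of positive degree are the three-gluon and ghost--gluon vertices. These
have degree one and vanish for constant fields, so (A) holds. The measure
supplies vertices of order $\hbar$.

For staggered quarks we take a cell of $2^4$ sites as the unit cell, and let $a$
be its side. A reduction of this kind, with auxiliary fields, was used for Yukawa
models in \cite{prr}. In the spin--taste basis \cite{kluberg} the quark kinetic
matrix is
\[
 \hat K=M+\sum_\mu\bigl[\,i\sin k_\mu\;\gamma_\mu\otimes1
 +(1-\cos k_\mu)\;\gamma_5\otimes\xi_\mu\xi_5\bigr].
\]
The sum squares to $-\tilde k^2$, so (A) and (B) hold.

For each gluon or ghost component use its value $\phi_0$ at one corner of the
cell, with dimension $1$, and the fifteen differences $\phi_A$ between the other
corners and that one, with dimension $2$. Every difference on the fine lattice is
a finite combination of the $\phi_A$ and of differences of $\phi_0$, and
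conversely. For $M\le1$ the kinetic matrix is therefore bounded above and below
by positive multiples of $\operatorname{diag}(\tilde k^2+M^2,1,\dots,1)$, which
gives (A) and (B) for it. The only tree-level vertices of positive degree have
three legs of type $\phi_0$, and again they vanish for constant fields.

The expansion theorem thus holds for every graph of lattice QCD with Wilson or
staggered quarks. The effective action theorem holds for any choice of
counterterms which renormalizes the action in the sense of
section~\ref{sec:locality}. The improvement theorem supplies local counterterms
for the gauge-fixed vertex functions. To show that these can be chosen gauge
invariant would require an analysis of the Slavnov--Taylor identities, which we
have not carried out.

\end{document}
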